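\documentclass[11pt,runningheads,a4paper]{llncs}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\newcommand\zz{\ensuremath{\mathbb{Z}}}
\newcommand\ff{\ensuremath{\mathbb{F}}}
\newcommand\p{\ensuremath{\mathsf{P}}}
\newcommand\ph{\ensuremath{\mathsf{PH}}}
\newcommand\sharpp{\ensuremath{\mathsf{\sharp P}}}
\newcommand\nexp{\ensuremath{\mathsf{NEXP}}}
\newcommand\ncone{\ensuremath{\mathsf{NC}^1}}
\newcommand\aczero{\ensuremath{\mathsf{AC}^0}}
\newcommand\dlogtime{\ensuremath{\mathsf{DLOGTIME}}}
\newcommand\per{\ensuremath{\mathrm{PER}}}
\newcommand\modg{\ensuremath{\mathrm{MOD}}}
\newcommand\pred{\ensuremath{\mathrm{pred}}}
\newcommand\bits{\ensuremath{\{0,1\}}}

\begin{document}

\mainmatter

\title{A Lower Bound for the Permanent against Uniform Threshold Circuits of
  Almost Logarithmic Depth with Few Majority Layers}
\author{Claude}
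\date{Autonomous unpublished manuscript}
\titlerunning{The Permanent and Deep Circuits with Few Majority Layers}

\institute{}

\maketitle

\begin{abstract}
  We prove that, for every $\alpha<1$, the permanent has no \dlogtime-uniform
  polynomial-size threshold circuits of depth $(\log n)^\alpha$ with
  $o(\log\log n)$ majority gates on each path. Previous lower bounds needed
  the entire depth to be $o(\log\log n)$. The result allows modular gates and
  a superpolylogarithmic amount of non-uniformity. If each path has a bounded
  number of majority gates, the depth can be raised to
  $o(\log n/\log\log n)$.\bigskip

  \textbf{Keywords.} Permanent, lower bound, threshold circuits, majority
  depth, modular gates, succinct circuits, depth reduction.
\end{abstract}

\section{Introduction}

The permanent is the standard test case for lower bounds on counting
problems. It is \sharpp-complete~\cite{valiant}, and one evaluation of it is
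enough to decide any language of the polynomial hierarchy~\cite{toda}. For
arithmetic circuits, which must compute it as a formal polynomial, progress has
been rapid: superpolynomial lower bounds are known in constant
depth~\cite{LST}, and a recent preprint announces one with no restriction on
the depth~\cite{claude}. These results do not apply to Boolean models, which
only have to output the right bits on 0-1 matrices.

In the Boolean setting, the method of Razborov and
Smolensky~\cite{razborov,smolensky} handles polynomial-size circuits of depth
$o(\log n/\log\log n)$ with $\land$, $\lor$, $\lnot$ and $\modg_p$ gates, for
one fixed prime $p$. Once majority gates or $\modg_6$ gates are allowed, we
know of no superpolynomial non-uniform lower bound for the permanent, even in
constant depth. For the much larger class \nexp, Williams~\cite{williams}
obtained a lower bound against constant-depth circuits with any fixed modulus,
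and Chen and Papakonstantinou~\cite{CP} extended it to depth
$o(\log n/\log\log n)$.

More is known about the permanent when the circuits are \emph{uniform}.
Constant-depth circuits were ruled out by Allender and Gore~\cite{AG} for
modular gates and by Allender~\cite{allender} for majority gates. Koiran and
Perifel~\cite{KP} went beyond constant depth: they excluded \dlogtime-uniform
threshold circuits of polynomial size and depth $o(\log\log n)$. Later work
relaxed the uniformity to \emph{succinctness}, where each circuit only needs a
small description, itself a Boolean circuit. This was done by Jansen and
Santhanam~\cite{JS} for arithmetic circuits, and by Chen, Kabanets and
Kinne~\cite{CKK,kinne} for threshold circuits. The latter exclude polynomial
size with $n^{o(1)}$ bits of advice in constant depth, and with
polylogarithmic advice in depth $o(\log\log n)$. To our knowledge the depth
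$o(\log\log n)$ has not been exceeded since~\cite{KP}.

We show that this limit only concerns majority gates of large fan-in. The depth
of the circuit itself can be exponentially larger.
\begin{theorem}\label{th_main}
  Let $\alpha,\beta,\gamma>0$ be constants with $\alpha+\beta<1$ and
  $\gamma<1$. The permanent has no \dlogtime-uniform polynomial-size threshold
  circuits of depth $O((\log n)^\alpha)$ in which every path contains
  $o(\log\log n)$ majority gates of fan-in greater than $2^{(\log n)^\beta}$.

  This remains true if $\modg_q$ gates are allowed for all
  $q\leq(\log n)^\beta$, and if uniformity is replaced by the existence of
  descriptions of size $2^{(\log n)^\gamma}$.
\end{theorem}
Theorem~\ref{th_main} contains the theorem of Koiran and Perifel and its
extension in~\cite{CKK} as special cases. With fewer majority gates on each
path, we can afford still more depth and non-uniformity.
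\begin{theorem}\label{th_const}
  Fix $q\geq2$. The permanent has no polynomial-size threshold circuits with
  $\modg_q$ gates that have descriptions of size $n^{o(1)}$, depth
  $o(\log n/\log\log n)$, and $O(1)$ majority gates on each path.
\end{theorem}
Uniform \ncone\ has uniform polynomial-size circuits of depth
$O(\log n/\log\log n)$ over $\land,\lor,\lnot$ (see~\cite{CSV}). Replacing
$o$ by $O$ in this depth bound would therefore show that the permanent is not
in uniform \ncone, which as far as we know is open.

Both theorems come from one tradeoff (Theorem~\ref{th_tradeoff}), which gives
more. The depth restrictions are only needed for the paths that avoid an
arbitrary set of gates, as large as the description. Larger circuits are also
covered (Corollary~\ref{cor_large}). One quantity is not improved: the number
of large majority gates on a path. In particular, we do not rule out uniform
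circuits made of $O(\log\log n)$ wide layers of such gates.

The proof goes as follows. Assume that the permanent has polynomial-size
circuits, and take a succinct circuit with $2^\ell$ gates on a succinct input.
We maintain a Boolean circuit, of size $S$ say, which gives the value of a gate
from its name.
\begin{enumerate}
\item A layer of arbitrary majority gates replaces $S$ by $S^{O(1)}$, because
  counting is easy (Lemma~\ref{lemma_count}).
\item A block of $D$ layers of $\land$, $\lor$, $\lnot$ gates, moduli up to $R$
  and majority gates of fan-in up to $2^R$ replaces $S$ by
  $(S\ell^{DR})^{O(1)}$, with an exponent that does not depend on $D$
  (Lemma~\ref{lemma_light}). Applying the first point to each layer would give
  $S^{2^{O(D)}}$.
\item Two permanents suffice to compute a function of $\Theta(\log n)$
  variables that needs Boolean circuits of size $n^{\Omega(1)}$. Hence $S$ must
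  eventually reach $n^{\Omega(1)}$ (Theorem~\ref{th_tradeoff}).
\end{enumerate}
The first point is the argument of Koiran and Perifel. The third uses Kannan's
hard function~\cite{kannan} in place of their time hierarchy theorem. Arguments
of this kind for succinct circuits appear in~\cite{JS,CKK,kinne}, and the last
two papers have a tradeoff of the same shape as ours in terms of the total
depth. The second point relies on modulus amplification~\cite{toda,yao,BT},
which Allender and Gore~\cite{AG} applied to uniform circuits, and above all on
the linearization idea of Chen and Papakonstantinou~\cite{CP}. What we add is a
form of their depth reduction that acts on descriptions and controls their size
(Lemmas~\ref{lemma_elim} and~\ref{lemma_light}). This allows us to alternate it
with the first point, so that only the large majority gates contribute to the
tower of exponents.

\textit{Organization of the paper --- } Section~\ref{sec_prelim} fixes the
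circuit models and states the known results that we use.
Section~\ref{sec_technical} establishes the three points above and derives
Theorems~\ref{th_main} and~\ref{th_const} from them.

\section{Preliminaries}\label{sec_prelim}

Logarithms are in base 2. We write $[P]$ for 1 if the statement $P$ holds and 0
otherwise, and $s^{(t)}$ for the $t$-fold composition of a function $s$.

\subsection{Boolean circuits}

A \emph{Boolean circuit} uses constants, $\lnot$ gates, and $\land$ and $\lor$
gates of fan-in two. Its depth is unrestricted and it may have several outputs.
An \emph{oracle circuit} may also contain gates that compute specified
functions on strings. The size $|V|$ of such a circuit $V$ is its number of
vertices, inputs included, plus its number of wires.

A \emph{counter} is an oracle circuit $V(x,y)$ with one output, whose inputs are
divided into parameters $x$ and summation variables $y$. It defines the function
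$$\#V(x)=|\{y:V(x,y)=1\}|.$$
A counter has \emph{order} $L$ if it has at most $L$ summation variables and at
most $L$ oracle gates. We shall keep separate track of order and size.

\subsection{Threshold circuits}

A \emph{threshold circuit} has input gates, $\lnot$ gates, and $\land$, $\lor$
and majority gates of any fan-in. Fan-in zero and parallel wires are allowed. A
majority gate outputs 1 when the ones make up at least half of its inputs. A
$\modg_q$ gate outputs 1 when the number of ones among its inputs is divisible
by $q$. From now on, threshold circuits may contain $\modg_q$ gates for all
$q\geq 2$, except in the statements which restrict the moduli. The output of any
non-input gate is determined by its type, its fan-in and the number of ones that
it receives.

The depth of a gate is the largest number of non-input gates on a path ending
at it. The depth of a circuit is the largest depth of its gates. The following
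definition refines the majority depth of Maciel and Th\'erien~\cite{MT}.
\begin{definition}
  Let $R\geq2$ be an integer. A gate is \emph{$R$-heavy} if it is a majority
  gate of fan-in greater than $2^R$, or a $\modg_q$ gate with $q>R$. All other
  non-input gates are \emph{$R$-light}.
\end{definition}
We omit $R$ when it is clear from the context.

\subsection{Uniformity}

The gates of a threshold circuit $C$ are named by the strings of $\bits^\ell$,
for some $\ell\geq2$, and we call $2^\ell$ the \emph{size} of $C$. Unused names
stand for isolated $\lor$ gates of fan-in zero. A \emph{description} of $C$ is a
Boolean circuit that computes:
\begin{itemize}
\item the type of a gate $g$, including its modulus or the index of its
  variable, written with $\ell$ bits;
\item a function $\pred(g,i)\in\bits^\ell\cup\{\bot\}$, for $g,i\in\bits^\ell$,
  such that $g$ has one incoming wire from $\pred(g,i)$ for each $i$ with
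  $\pred(g,i)\neq\bot$, and no other;
\item whether $g$ is the $j$-th output gate.
\end{itemize}
A description has size at least $\ell$. Fan-ins are at most $2^\ell$, so $C$ can
be converted gate by gate into a Boolean circuit of size $2^{O(\ell)}$.

A \dlogtime-uniform family of polynomial size has $\ell=O(\log n)$ and
descriptions of size $(\log n)^{O(1)}$. This holds whether uniformity refers to
the direct connection language~\cite{BIS}, or to a list of vertices and edges as
in~\cite{KP}. In the first case $i$ is a candidate predecessor, and in the
second it is a position in the list of edges. In the same way, a polynomial-size
family that is weakly uniform with $a$ bits of advice in the sense
of~\cite{CKK} has descriptions of size $(a+\log n)^{O(1)}$.

\subsection{Complexity classes and the permanent}

We denote by $\per_n$ the function that maps an $n\times n$ matrix with entries
in $\bits$ to the binary expansion of its permanent. The classes \p, \ph\ and
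\sharpp\ have their usual meaning. We use two known results about them.

The first is the \sharpp-hardness of the permanent under \dlogtime-uniform
\aczero\ reductions (\cite{valiant,zanko,AG}; see
also~\cite[Proposition~1]{KP}). The following weaker form is enough for us.
\begin{proposition}\label{prop_valiant}
  For every $F\in\sharpp$ there are functions $\mu$ and $\nu$, computed by
  \dlogtime-uniform threshold circuits of polynomial size and constant depth,
  such that $\mu(x)$ is a square 0-1 matrix whose order depends only on $|x|$,
  and $F(x)=\nu(x,\per(\mu(x)))$.
\end{proposition}
The second is Toda's theorem with one query.
\begin{proposition}[\cite{toda}]\label{prop_toda}
  For every $A\in\ph$ there are $F\in\sharpp$ and $B\in\p$ such that
  $x\in A$ if and only if $(x,F(x))\in B$.
\end{proposition}
Our tradeoff is expressed in terms of the unrestricted circuit complexity of the
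permanent.
\begin{definition}
  A \emph{size bound} is a nondecreasing function $s$ on $[2,\infty)$, with
  $s(x)\geq x^2$, such that $\per_n$ has a Boolean circuit of size at most
  $s(n)$ for every integer $n\geq2$.
\end{definition}
Since $s^{(t)}(x)\geq x^{2^t}$, any fixed polynomial in $x\geq 2$ is at most
$s^{(O(1))}(x)$. We use this without further comment.

\section{Technical developments}\label{sec_technical}

Fix a size bound $s$. Up to the end of the proof of Theorem~\ref{th_tradeoff},
all implied constants are absolute; in particular they do not depend on $s$. We
start with the cost of one counting operation.

\begin{lemma}\label{lemma_count}
  If $V$ is a counter without oracle gates, then $\#V$ has a Boolean circuit of
  size $s^{(O(1))}(|V|)$.
\end{lemma}
\begin{proof}
  The function that maps an encoding of $(V,x)$ to $\#V(x)$ is in \sharpp. For
  fixed $V$, we may use an encoding of length $|V|^{O(1)}$ whose bits are
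  constants or bits of $x$. Apply Proposition~\ref{prop_valiant} and insert a
  Boolean circuit for the permanent between $\mu$ and $\nu$. The total size is
  $|V|^{O(1)}+s(|V|^{O(1)})$.\qed
\end{proof}

The aim of the next three lemmas is to cross many layers of light gates with a
single counting operation. The first is a standard form of modulus
amplification.

\begin{lemma}\label{lemma_periodic}
  Let $Q>1$ be a power of a prime $p$, let $\varphi:\zz\to\zz$ have period $Q$,
  and let $K\geq1$. There are integers $\gamma_d\in[0,p^K)$ such that, for all
  $N\geq0$,
  $$\varphi(N)\equiv\sum_{d=0}^{QK-1}\gamma_d\binom{N}{d}\pmod{p^K}.$$
\end{lemma}
\begin{proof}
  Let $E$ be the shift operator, $(E\varphi)(N)=\varphi(N+1)$, and let
  $\Delta=E-1$. We have $\Delta^Q\equiv E^Q-1\pmod p$ as polynomials in $E$, and
  $E^Q-1$ annihilates functions of period $Q$. Hence $\Delta^Q\varphi$ is $p$
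  times an integer-valued function of period $Q$. By induction, $p^K$ divides
  $\Delta^d\varphi$ for all $d\geq QK$. It remains to reduce Newton's formula
  $\varphi(N)=\sum_{d\geq0}(\Delta^d\varphi)(0)\binom Nd$ modulo $p^K$.\qed
\end{proof}

We now remove from a counter all the oracle gates that count modulo a given
prime power. Amplifying each of these gates separately would square the order.
Following the linearization idea of~\cite{CP}, we first merge them into one, so
that the order is only multiplied by $\ell^{O(1)}$.

\begin{lemma}\label{lemma_elim}
  Let $\ell\geq2$ and let $1<Q\leq2\ell$ be a prime power. Let $W(v,i)$, where
  $i\in\bits^\ell$, be a counter with one oracle gate, for a function $f$, and
  put
  $$\Sigma_Q(v)=\#W(v)\bmod Q.$$
  Let $V$ be a counter of order $L$, with $1\leq L\leq2^\ell$, that uses
  $\Sigma_Q$ and possibly other oracles. Then there are a counter $V'$ and
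  positive integers $A,B$ of $L\ell^{O(1)}$ bits such that:
  \begin{enumerate}
  \item $\#V(x)=(\#V'(x)\bmod A)/B$ for all $x$;
  \item $V'$ has no $\Sigma_Q$ gate, and uses only $f$ and the other oracles of
    $V$;
  \item $V'$ has order $L\ell^{O(1)}$ and size at most
    $|V|+(L\ell|W|)^{O(1)}$.
  \end{enumerate}
  The circuit $V'$ and the integers $A,B$ do not depend on the functions
  computed by $f$ and the other oracles.
\end{lemma}
\begin{proof}
  Write $Q=p^e$ and number the $\Sigma_Q$ gates of $V$ from 1 to $t\leq L$ in
  topological order. We may assume $t\geq1$.

  \emph{Guessing the answers.} For $r\in\{0,\dots,Q-1\}^t$, run $V$ on $(x,y)$
  with the output of the $j$-th of these gates forced to $r_j$. Let $V_r(x,y)$
  be the result, let $v_j$ be the query received by the $j$-th gate, and let
  $N_j=\#W(v_j)$. The query $v_j$ depends only on $x$, $y$ and
  $r_1,\dots,r_{j-1}$. So for each $(x,y)$ exactly one $r$ satisfies
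  $N_j\equiv r_j\pmod Q$ for all $j$, and for this $r$ we have
  $V_r(x,y)=V(x,y)$. Therefore
  \begin{equation}\label{eq_guess}
    \#V(x)=\sum_{y,r}V_r(x,y)\,[N_j\equiv r_j\ (\mathrm{mod}\ Q)
    \mbox{ for all }j].
  \end{equation}

  \emph{Merging the congruences.} For $c\in\zz/Q\zz$ define a function of period
  $Q$ by
  $$\varphi_c(N)=[N\equiv c\ (\mathrm{mod}\ Q)]
  -[N\equiv c+Q/p\ (\mathrm{mod}\ Q)].$$
  For $\lambda\in\{0,\dots,Q-1\}^t$ let
  $$T_\lambda=\{(j,u,i):1\leq j\leq t,\ 0\leq u<\lambda_j,\ W(v_j,i)=1\}.$$
  This set also depends on $x,y,r$, and $|T_\lambda|=\sum_j\lambda_jN_j$. We
  claim that
  \begin{equation}\label{eq_merge}
    \sum_\lambda\varphi_{\lambda\cdot r}(|T_\lambda|)
    =Q^t\,[N_j\equiv r_j\ (\mathrm{mod}\ Q)\mbox{ for all }j].
  \end{equation}
  Indeed, let $\delta=(N_j-r_j)_j\in(\zz/Q\zz)^t$. The term of index $\lambda$
  is $[\lambda\cdot\delta=0]-[\lambda\cdot\delta=Q/p]$. If $\delta=0$, every
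  term is 1. Otherwise the homomorphism $\lambda\mapsto\lambda\cdot\delta$ has
  as image a nonzero subgroup of $\zz/Q\zz$, and every such subgroup contains
  $Q/p$. The fibres over $0$ and $Q/p$ then have the same size, and the sum
  vanishes.

  \emph{Returning to a count.} Put $K=L+et+1$ and $J=QK$, and let
  $\gamma_{c,d}$ be the coefficients that Lemma~\ref{lemma_periodic} gives for
  $\varphi_c$. By~\eqref{eq_guess} and~\eqref{eq_merge},
  \begin{equation}\label{eq_count}
    Q^t\,\#V(x)\equiv\sum_{y,r,\lambda}\ \sum_{d<J}
    V_r(x,y)\,\gamma_{\lambda\cdot r,d}\binom{|T_\lambda|}{d}\pmod{p^K}.
  \end{equation}
  The summation variables of $V'$ encode $y$, $r$, $\lambda$, integers
  $0\leq d<J$ and $0\leq w<p^K$, and $J$ triples $\theta_1,\dots,\theta_J$. The
  counter $V'$ accepts when all these fields are in range and:
  \begin{itemize}
  \item $V_r(x,y)=1$ and $w<\gamma_{\lambda\cdot r,d}$;
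  \item $\theta_1,\dots,\theta_d$ are elements of $T_\lambda$ in strictly
    increasing lexicographic order;
  \item the fields $\theta_{d+1},\dots,\theta_J$ are filled with zeros.
  \end{itemize}
  Then $\#V'(x)$ is the right-hand side of~\eqref{eq_count}. Since
  $0\leq Q^t\,\#V(x)\leq Q^t2^L<p^K$, the first assertion holds with $A=p^K$ and
  $B=Q^t$.

  The circuit $V'$ contains a single copy of $V$, without its $\Sigma_Q$ gates.
  For each triple $(j,u,i)$ it has a selector for $v_j$ and a copy of $W$. The
  rest is a table of the $QJ$ coefficients $\gamma_{c,d}$, together with
  comparisons and arithmetic on the summation variables. We have
  $K=O(L\log\ell)$ and $J=O(L\ell\log\ell)$, and a triple takes $O(\ell)$ bits
  because $t\leq2^\ell$. So $V'$ has $O(L\ell^2\log\ell)$ summation variables,
  at most $L+J$ oracle gates, and the stated size.\qed
\end{proof}

Consider now a threshold circuit $C$ of size $2^\ell$ and an integer $R\geq2$. A
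\emph{table} is a function $f:\bits^\ell\to\bits$, which we view as a tentative
assignment of values to the gates. Let $N_f(g)$ be the number of wires that
enter $g$ from gates $h$ with $f(h)=1$. The table $\Phi f$ is obtained by
updating all the light gates at once. That is, if $g$ is light then
$(\Phi f)(g)$ is the output of $g$ when it receives $N_f(g)$ ones, and otherwise
$(\Phi f)(g)=f(g)$.

\begin{lemma}\label{lemma_light}
  There is an absolute constant $c_1\geq1$ with the following property. Let $C$
  have a description of size at most $a$, and let $D\geq1$ satisfy
  $\ell^{c_1DR}\leq2^\ell$. Let $Z$ be a set of at most $2^\ell$ strings of equal
  length, and let $(f_z)_{z\in Z}$ be tables such that a Boolean circuit of size
  $S$ computes $(z,g)\mapsto f_z(g)$ for $z\in Z$. Then a Boolean circuit of size
  $$s^{(O(1))}(S+a+\ell^{DR})$$
  computes $(z,g)\mapsto N_{\Phi^Df_z}(g)$ for $z\in Z$.
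\end{lemma}
\begin{proof}
  The hypothesis implies $D,R\leq\ell$. Write $f_z^t=\Phi^tf_z$. The fan-in of
  $g$ is the number of $i$ with $\pred(g,i)\neq\bot$, so by
  Lemma~\ref{lemma_count} it is computed by a Boolean circuit of size
  $a'=s^{(O(1))}(a)$. We may take $a'\geq a$.

  \emph{Detecting nonempty sets by parities.} For $z\in Z$, $0\leq t<D$, a gate
  $g$ and a bit $b$, consider the set
  $$I=\{i:\pred(g,i)\neq\bot\mbox{ and }f_z^t(\pred(g,i))=b\}.$$
  There are at most $2^{3\ell+1}$ such sets. We use the small-bias construction
  of~\cite{AGHP}. Choose $\xi,\eta$ independently and uniformly in
  $\ff_{2^{\ell+1}}\cong\ff_2^{\ell+1}$, read $i\in\bits^\ell$ as an integer, and
  put $H=\{i:\langle\xi^i,\eta\rangle=1\}$, with the convention $0^0=1$. The
  parity of $|I\cap H|$ is $\langle\sum_{i\in I}\xi^i,\eta\rangle$. If $I$ is
  nonempty, the sum is a nonzero polynomial in $\xi$ of degree less than
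  $2^\ell$, so $|I\cap H|$ is odd with probability at least $1/4$.

  Let $h=9\ell+3$. Since $2^{3\ell+1}(3/4)^h<1$, we can fix sets $H_1,\dots,H_h$
  of this form such that each nonempty $I$ meets some $H_j$ in an odd number of
  elements. Membership in them is decided by Boolean circuits of size
  $\ell^{O(1)}$. We also put $H_0=\bits^\ell$.

  \emph{Expressing one update by modular counts.} For a table $f$, let $W$ be the
  counter with parameters $(g,j,b)$ and summation variable $i$ that accepts when
  $$\pred(g,i)\neq\bot,\qquad i\in H_j,\qquad f(\pred(g,i))=b.$$
  It has size $a^{O(1)}$ and one oracle gate, for $f$. Note that
  $\#W(g,0,1)=N_f(g)$. Write $\Sigma^f_Q$ for $\#W\bmod Q$.

  Let $\Lambda=\mathrm{lcm}(1,\dots,R+2)$. The classical bound
  $\mathrm{lcm}(1,\dots,N)\geq2^{N-1}$ (see~\cite{nair}) gives $\Lambda>2^R$.
  Factor $\Lambda=Q_1\cdots Q_\rho$ into powers of distinct primes, with $Q_1$
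  even. Then $\rho\leq R$, and each factor is at most $R+2\leq2\ell$.

  Suppose that $f=f_z^t$ with $z\in Z$ and $t<D$. We can compute $(\Phi f)(g)$
  for every $g$ as follows. The type and the fan-in of $g$ tell us whether $g$ is
  light.
  \begin{itemize}
  \item If $g$ is not light, we query $f(g)$.
  \item If $g$ is an $\land$, $\lor$ or $\lnot$ gate, we only need to know, for
    $b=0,1$, whether some input of $g$ has value $b$. This is so exactly when
    $\Sigma^f_{Q_1}(g,j,b)$ is odd for some $1\leq j\leq h$.
  \item Otherwise we query $\Sigma^f_{Q}(g,0,1)$ for $Q=Q_1,\dots,Q_\rho$ and
    recover $N_f(g)\bmod\Lambda$ by Chinese remaindering. This determines the
    output of a light $\modg_q$ gate, since $q$ divides $\Lambda$. It determines
    that of a light majority gate, since then $N_f(g)\leq2^R<\Lambda$.
  \end{itemize}
  We obtain an oracle circuit $U$, independent of $z$ and $t$, with size
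  $(a')^{O(1)}$ and $O(\ell)$ oracle gates for
  $f,\Sigma^f_{Q_1},\dots,\Sigma^f_{Q_\rho}$.

  \emph{Going down the layers.} Start with the counter $W(g,0,1;i)$ over the
  oracle $f_z^D$. It has order $\ell$ and counts $N_{f_z^D}(g)$. Suppose that the
  current counter uses only the oracle $f_z^{t+1}$, where $0\leq t<D$. Replace
  each of its oracle gates by a copy of $U$ over $f=f_z^t$, which does not change
  the count. Then apply Lemma~\ref{lemma_elim} to
  $\Sigma^f_{Q_1},\dots,\Sigma^f_{Q_\rho}$ in turn. The resulting counter uses
  only $f_z^t$.

  We reach $f_z^0=f_z$ after $D(\rho+1)\leq2DR$ operations. Each of them
  multiplies the order by at most $\ell^{c_0}$, for an absolute constant $c_0$.
  Take $c_1=2c_0+1$. All the orders are then at most
  $L^*=\ell^{c_1DR}\leq2^\ell$, as Lemma~\ref{lemma_elim} requires. Each
  operation \emph{adds} at most $(L^*a')^{O(1)}$ to the size. Hence the last
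  counter has size $(L^*a')^{O(1)}$, and as a circuit it does not depend on $z$.

  Replace its oracle gates by the given circuit for $f_z$, so that $z$ becomes a
  parameter. This gives a counter of size $(S+a'+\ell^{DR})^{O(1)}$ without
  oracle gates, to which we apply Lemma~\ref{lemma_count}. Finally we recover the
  original count through the $D\rho$ maps $N\mapsto(N\bmod A)/B$ of
  Lemma~\ref{lemma_elim}, taken in reverse order. They act on numbers of
  $(L^*)^{O(1)}$ bits and add $(L^*)^{O(1)}$ to the size.\qed
\end{proof}

Alternating blocks of light updates with updates of all the gates evaluates the
whole circuit. The circuit need not be layered, and its description need not
give the depth of the gates.

\begin{lemma}\label{lemma_main}
  Let $C$ be a threshold circuit of size $2^\ell$ with a description of size at
  most $a$. Suppose that $C$ has depth at most $D$, where $D\geq1$, and that each
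  path contains at most $k$ $R$-heavy gates. Let $Z$ be a set of at most $2^\ell$
  strings of equal length. For $z\in Z$ let $x(z)$ be an input to $C$, and
  suppose that a Boolean circuit of size at most $a$ computes
  $(z,j)\mapsto x(z)_j$. Then a Boolean circuit of size
  $$s^{(O(k+1))}(a\ell^{DR})$$
  computes, from $z\in Z$ and $g$, the value of the gate $g$ on input $x(z)$.
\end{lemma}
\begin{proof}
  Suppose first that $\ell^{c_1DR}>2^\ell$. Convert $C$ into a Boolean circuit,
  compute each of its inputs from $z$, and select the gate $g$. The size is
  $a2^{O(\ell)}\leq(a\ell^{DR})^{O(1)}$. We may thus assume that
  Lemma~\ref{lemma_light} applies.

  We define tables $f_0,\dots,f_{k+1}$, which depend on $z$. All of them give the
  input gates their values under $x(z)$. For any other gate $g$, put $f_0(g)=0$,
  and let $f_{t+1}(g)$ be the output of $g$ when it receives $N_{\Phi^Df_t}(g)$
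  ones.

  The table $f_0$ is computed from $(z,g)$ in size $a^{O(1)}$. Suppose that $f_t$
  is computed in size $S_t$. Lemma~\ref{lemma_light} provides
  $N_{\Phi^Df_t}(g)$, Lemma~\ref{lemma_count} provides the fan-in of $g$, and the
  description provides its type. So $f_{t+1}$ is computed in size
  $s^{(O(1))}(S_t+a\ell^{DR})$. By induction, $f_{k+1}$ has a circuit of the size
  stated in the lemma.

  It remains to see that $f_{k+1}$ gives every gate its correct value. Let $G_t$
  be the set of gates $g$ such that every path ending at $g$ contains at most $t$
  heavy gates. It is closed under taking predecessors. Suppose that $f_t$ is
  correct on the heavy gates of $G_t$; this is vacuous for $t=0$. The operator
  $\Phi$ changes neither these gates nor the input gates. By induction on $u$,
  the table $\Phi^uf_t$ is therefore correct on the gates of $G_t$ of depth at
  most $u$. Hence $\Phi^Df_t$ is correct on all of $G_t$. The predecessors of a
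  heavy gate of $G_{t+1}$ lie in $G_t$, so $f_{t+1}$ is correct on the heavy
  gates of $G_{t+1}$, and the argument can be repeated. Since $G_k$ contains all
  the gates, $\Phi^Df_k$ is correct everywhere, and so is $f_{k+1}$.\qed
\end{proof}

A small set of gates can be exempted from the restrictions on the paths, because
their values can be computed one after the other and stored. Let us say that $C$
has \emph{parameters} $(\ell,a,D,R,k)$, where $D\geq1$ and $R\geq2$, if:
\begin{itemize}
\item $C$ has size $2^\ell$ and a description of size at most $a$;
\item there is a set $X$ of at most $a$ non-input gates such that every path
  avoiding $X$ contains at most $D$ non-input gates and at most $k$ $R$-heavy
  gates.
\end{itemize}

\begin{corollary}\label{cor_exempt}
  Let $C$ have one output and parameters $(\ell,a,D,R,k)$, and let $m\leq\ell$.
  For $z\in\bits^m$ let $x(z)$ be an input to $C$, and suppose that a Boolean
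  circuit of size at most $a$ computes $(z,j)\mapsto x(z)_j$. Then
  $z\mapsto C(x(z))$ has a Boolean circuit of size $s^{(O(k+1))}(a\ell^{DR})$.
\end{corollary}
\begin{proof}
  List $X$ as $g_1,\dots,g_t$ in topological order. Build a circuit $C^*$ as
  follows. For each $j$, add a gate $g_j^*$ with the type and the predecessors of
  $g_j$ and with no successor, and then turn $g_j$ into an input gate for a new
  variable $v_j$. The circuit $C^*$ has depth at most $D+1$ and at most $k+1$
  heavy gates on each path. With names of $2\ell+1$ bits it has a description of
  size $a^{O(1)}$, in which the list $X$ is hardwired.

  For $0\leq j\leq t$, let $v^j(z)\in\bits^t$ consist of the values of
  $g_1,\dots,g_j$ in $C$ on input $x(z)$, followed by zeros. There are at most
  $2^m(t+1)\leq2^{2\ell+1}$ strings $(z,v^j(z))$. Apply Lemma~\ref{lemma_main} to
  $C^*$, with these strings as $Z$ and with $(x(z),v)$ as the input associated
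  with $(z,v)$. We get an evaluation circuit of size $s^{(O(k+1))}(a\ell^{DR})$.

  On input $(x(z),v^{j-1}(z))$, the gate $g_j^*$ takes the value that $g_j$ has
  in $C$. On input $(x(z),v^t(z))$, every gate of $C$ takes in $C^*$ the value
  that it has in $C$. So $t+1\leq a+1$ successive copies of the evaluation
  circuit compute $v^1(z),\dots,v^t(z)$ and then $C(x(z))$.\qed
\end{proof}

We now apply this evaluation to a circuit that uses the permanent to compute a
hard function.

\begin{theorem}\label{th_tradeoff}
  There is an absolute integer constant $\kappa$ such that the following holds
  for every size bound $s$ and every $n\geq2$. If a threshold circuit $C$ with
  parameters $(\ell,a,D,R,k)$ computes $\per_n$, then
  $$s^{(\kappa(k+1))}(a\ell^{DR})\geq n.$$
\end{theorem}
\begin{proof}
  The left-hand side is at least $2^{2^\kappa}$, so we may assume that $n$
  exceeds any given absolute constant. Since $\per_n$ depends on all its
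  variables, $2^\ell\geq n^2$.

  By counting, for all large $m$ some function $\bits^m\to\bits$ has no Boolean
  circuit of size at most $2^{m/2}$. As in~\cite{kannan}, let $h_m$ be the one
  whose truth table is lexicographically first. For $z\in\bits^m$ put
  $x(z)=z0^{2^m-m}$. The language $A=\{x(z):h_{|z|}(z)=1\}$ is in \ph. Indeed,
  $x(z)\in A$ when there is a truth table with a 1 at position $z$ that no
  circuit of size at most $2^{m/2}$ computes, while every smaller truth table is
  computed by such a circuit. All these objects have size polynomial in
  $|x(z)|=2^m$.

  Let $F$ and $B$ be given for $A$ by Proposition~\ref{prop_toda}, where $F(x)$
  is written with a number of bits that is a fixed polynomial in $|x|$. Apply
  Proposition~\ref{prop_valiant} to $F$ and to the characteristic function of
  $B$, which is also in \sharpp. We obtain functions $\mu_1,\nu_1,\mu_2,\nu_2$
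  such that, for $x=x(z)$,
  \begin{equation}\label{eq_hard}
    y=\nu_1\bigl(x,\per(\mu_1(x))\bigr),\qquad
    h_m(z)=\nu_2\bigl((x,y),\per(\mu_2(x,y))\bigr).
  \end{equation}
  Both matrices have order at most $2^{c_2m}$, for an absolute constant
  $c_2\geq1$. Take $m=\lfloor(\log n)/c_2\rfloor$, and extend the two matrices to
  order $n$ by an identity block. This does not change their permanents.

  Let $\Gamma$ be the threshold circuit that computes~\eqref{eq_hard} from $x$,
  using two copies of $C$ and the uniform circuits for
  $\mu_1,\nu_1,\mu_2,\nu_2$. A gate of $\Gamma$ is named by the number of its
  block and its name within the block, which takes $O(\ell)$ bits. An input gate
  $g$ of a block that reads an output of an earlier block becomes an $\lor$ gate
  of fan-in one: we set $\pred(g,i)=i$ if $i$ is the required output gate, and
  $\pred(g,i)=\bot$ otherwise. Constant entries become gates of fan-in zero. The
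  four uniform blocks have constant depth and descriptions of size
  $(\log n)^{O(1)}$. Exempting the two copies of the set $X$ of $C$, we see that
  $\Gamma$ has parameters
  $$\bigl(O(\ell),\ a^{O(1)},\ 2D+O(1),\ R,\ 2k+O(1)\bigr).$$

  The map $(z,j)\mapsto x(z)_j$ has a Boolean circuit of size $\ell^{O(1)}$, and
  $m\leq\ell$. By Corollary~\ref{cor_exempt}, $h_m$ has a Boolean circuit of size
  at most $S=s^{(O(k+1))}(a\ell^{DR})$. The choice of $h_m$ forces $S>2^{m/2}$,
  and therefore
  $$n<2^{c_2(m+1)}\leq(2S^2)^{c_2}\leq s^{(O(1))}(S).$$
  This is the required inequality.\qed
\end{proof}

For polynomial size the tradeoff takes the following form. It holds at every
input length, and not only infinitely often.

\begin{corollary}\label{cor_poly}
  Let $(C_n)$ be a polynomial-size family of threshold circuits for the
  permanent. There is a constant $c>1$ such that, whenever $n\geq4$ and $C_n$
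  has parameters $(\ell,a,D,R,k)$,
  \begin{equation}\label{eq_poly}
    c^{k+1}\,(\log a+DR\log\log n)\geq\log n.
  \end{equation}
\end{corollary}
\begin{proof}
  Converting the family into Boolean circuits shows that $s(x)=x^b$ is a size
  bound for some constant $b\geq2$. Then $\log s^{(t)}(x)=b^t\log x$. Take
  logarithms in Theorem~\ref{th_tradeoff} and use $\ell=O(\log n)$.\qed
\end{proof}

The two results announced in the introduction follow.

\begin{corollary}[Theorems~\ref{th_main} and~\ref{th_const}]\label{cor_final}
  Theorems~\ref{th_main} and~\ref{th_const} hold. They remain true if the bounds
  on the depth and on the number of majority gates are only imposed on the paths
  that avoid some set of $2^{(\log n)^\gamma}$ gates, respectively $n^{o(1)}$
  gates.
\end{corollary}
\begin{proof}
  For Theorem~\ref{th_main}, take $R=\lceil(\log n)^\beta\rceil$. All the
  modular gates, and all the majority gates of fan-in at most
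  $2^{(\log n)^\beta}$, are light. We have $\log a\leq(\log n)^\gamma$, which
  covers the uniform case, and $DR=O((\log n)^{\alpha+\beta})$. Fix $\eta$ with
  $\max(\gamma,\alpha+\beta)<\eta<1$. For all large $n$,
  inequality~\eqref{eq_poly} gives $c^{k+1}\geq(\log n)^{1-\eta}$, that is,
  $$k\geq\frac{1-\eta}{\log c}\,\log\log n-1.$$
  This contradicts $k=o(\log\log n)$.

  For Theorem~\ref{th_const}, take $R=q$. Then $k$ and $R$ are bounded,
  $\log a=o(\log n)$ and $D\log\log n=o(\log n)$. The left-hand side
  of~\eqref{eq_poly} is $o(\log n)$, a contradiction.\qed
\end{proof}

Theorem~\ref{th_tradeoff} also applies to larger circuits. The second item below
is a version of Allender's bound~\cite{allender} in which the number of
compositions depends only on the number of majority gates on a path, and not on
the depth.

\begin{corollary}\label{cor_large}
  \begin{enumerate}
  \item Let $0<\varepsilon<1$. The permanent has no threshold circuits of size
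    $2^{(\log n)^{O(1)}}$ whose parameters satisfy
    $\max(\log a,D,R)\leq2^{(\log\log n)^{1-\varepsilon}}$ and
    $k=o(\log\log\log n)$.
  \item There is an absolute constant $\kappa'$ with the following property. Fix
    $k\geq0$ and $q\geq2$. Let $T$ be nondecreasing on $[2,\infty)$, with
    $T(x)\geq x^2$ and $T(x)=x^{\omega(1)}$, and suppose that
    $T^{(\kappa'(k+1))}(x)<2^x$ for all large $x$. Then the permanent has no
    constant-depth threshold circuits with $\modg_q$ gates that have size
    $2^\ell\leq T(n)$ for all $n\geq2$, descriptions of size $\ell^{O(1)}$, and
    at most $k$ majority gates on each path.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In the first case, $s(x)=2^{b(\log x)^b}$ is a size bound for some constant
  $b\geq2$, and by induction $\log\log s^{(t)}(x)\leq b^t(1+\log\log x)$. For
  $x=a\ell^{DR}$ we have $\log\log x=O((\log\log n)^{1-\varepsilon})$.
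  Theorem~\ref{th_tradeoff} then gives
  $b^{\kappa(k+1)}=\Omega((\log\log n)^\varepsilon)$, so
  $k=\Omega(\log\log\log n)$.

  In the second case, the conversion into Boolean circuits shows that
  $s=T^{(b)}$ is a size bound for an absolute constant $b$. Take $R=q$. For large
  $n$ we have $a\ell^{DR}=\ell^{O(1)}\leq T(\ell)$, so
  Theorem~\ref{th_tradeoff} gives $T^{(b\kappa(k+1)+1)}(\ell)\geq n$. One more
  application of $T$ yields $T^{(b\kappa(k+1)+2)}(\ell)\geq T(n)\geq2^\ell$.
  Since $\ell\geq2\log n$ tends to infinity, this is a contradiction for
  $\kappa'=b\kappa+2$.\qed
\end{proof}

\begin{remark}
  The choice $R=\ell$ makes every majority gate light, but then
  $\ell^{DR}\geq n$ and Theorem~\ref{th_tradeoff} says nothing. Whether a uniform
  polynomial-size circuit for the permanent must have $\omega(\log\log n)$
  majority gates on some path is left open.
\end{remark}

\end{document}
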